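\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\wt}{\widetilde}

\title{Curl-free Kakeya maps have interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A direction map $c:B^{n-1}(0,1)\to\R^{n-1}$ determines a Kakeya map $\phi(v,t)=(c(v)+tv,t)$. Suppose that $c$ is continuous and curl-free, with no assumption on its modulus of continuity. We prove the following in every dimension.

\noindent
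(1) The Kakeya set $\im(\phi)$ is the closure of its interior, and at most $n-1$ of its horizontal slices have empty interior.

\noindent
(2) The same holds for the curves of any positive definite H\"ormander phase, although general Kakeya sets of such curves can lie in a hypersurface.

\noindent
In place of winding numbers we use a homological Morse index for functions without second derivatives, and a minimax theorem for this index.
\end{abstract}

\maketitle

\section{Introduction}

A Kakeya set in $\R^n$ contains a unit segment in every direction. Such a set has Hausdorff dimension $n$ when $n=2$ \cite{Da} and when $n=3$ \cite{WZ}, and a recent manuscript of OpenAI on local smoothing gives this for all $n$ (see \cite{Wa}). Kakeya sets can nevertheless have measure zero. Fu and Gan \cite{FG} studied how much regularity of the family of segments is needed to rule this out. We work in their setting, and we write $d=n-1\geq 1$ throughout.

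\begin{definition}[Kakeya map]
The Kakeya map of a direction map $c:B^{d}(0,1)\to\R^{d}$ is
\[
\phi(v,t)=(c(v)+tv,\,t).
\]
Its Kakeya set is $K=\phi(B^d(0,1)\times[0,1])$. The slice at height $t$ is $K_t=\{c(v)+tv: v\in B^d(0,1)\}$.
\end{definition}

Fu and Gan proved that $K$ has positive measure if $c$ is continuous and its restriction to $S^{n-2}$ is in $C^\alpha$ with $\alpha>\frac{(n-2)n}{(n-1)^2}$, or in $W^{1,p}$ with $p>n-2$. Both hypotheses approach the Lipschitz condition as $n$ grows. One would like to know what continuity alone gives; see also \cite{JJKM,MP}. We answer this for the following class of maps.

\begin{definition}[Curl-free direction map]
A continuous direction map $c$ is curl-free if $\partial_ic_j=\partial_jc_i$ in the sense of distributions for all $i,j$. Equivalently, $c=\nabla u$ in the open ball for a $C^1$ function $u$.
\end{definition}

\begin{remark}
These are the Lagrangian families of lines. They are the rays of geometric optics: the line in direction $(v,1)$ consists of the points $(x,t)$ at which the phase $x\cdot v-t|v|^2/2-u(v)$ is stationary at $v$. The condition does not imply any modulus of continuity, and $c$ may be nowhere differentiable.
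\end{remark}

A map is \emph{open at a point} if it sends every neighborhood of that point onto a neighborhood of its image. Here is the first main result.

\begin{theorem}\label{flatthm}
If $c$ is continuous and curl-free, then $K$ is the closure of its interior, and $K_t$ has nonempty interior in $\R^{n-1}$ for all but at most $n-1$ values of $t$.

More precisely, let $U$ be any open ball of directions. For all but at most $n-1$ values of $t\in\R$, the map $\phi$ is open at some point of $U\times\{t\}$.
\end{theorem}

The number $n-1$ is sharp, as $c(v)=-(t_1v_1,\dots,t_dv_d)$ shows.

The second result concerns curves. Let $\Phi(x,t;v)$ be a smooth real function on an open subset of $\R^d\times\R\times\R^d$ such that the matrix $\partial_x\partial_v\Phi$ is invertible. For fixed $v$, the level sets of $\partial_v\Phi$ are curves parametrized by $t$. Let $L$ denote the derivative in $t$ along these curves. We call $\Phi$ a \emph{definite phase} if the matrix $L(\partial_v^2\Phi)$ is everywhere positive definite or everywhere negative definite. Up to orientation, these are the conditions H1) and H2$^+$) of \cite{GHI}. The phase $x\cdot v-t|v|^2/2$ gives straight lines.

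\begin{definition}[Curved Kakeya map]
Let $B\subset\R^d$ be an open ball and $I$ an open interval. A curved Kakeya map with phase $\Phi$ and direction map $c:B\to\R^d$ is a continuous map $\phi(v,t)=(X(v,t),t)$ on $B\times I$ such that
\begin{equation}\label{curve}
\partial_v\Phi(X(v,t),t;v)=c(v).
\end{equation}
\end{definition}

\begin{theorem}\label{curvedthm}
Let $\phi$ be a curved Kakeya map with a definite phase and a curl-free direction map. For all but at most $n-1$ values of $t\in I$, the map $\phi$ is open at some point of $B\times\{t\}$. Consequently $\im(\phi)$ lies in the closure of its interior.
\end{theorem}

\begin{remark}
For $n\geq3$, neither hypothesis of Theorem \ref{curvedthm} can be removed. If the phase is allowed to be indefinite, or if $c$ is allowed to have curl, then $\im(\phi)$ can lie in a hypersurface even when $c$ is linear. We recall these examples in Section \ref{curvedsec}.
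\end{remark}

\begin{remark}
Our theorems do not contain those of \cite{FG}, which allow curl. We do not settle whether $|K|>0$ for an arbitrary H\"older direction map. We also give no lower bound for the radius of the ball found in $K$.
\end{remark}

The closest earlier results concern the range of a single gradient. For $C^1$ functions of two variables, ranges with empty interior were studied by Kol\'a\v r and Kristensen \cite{KK} under a modulus of continuity, and by Korobkov \cite{Ko} in general. Hu \cite{Hu} recently proved, in all dimensions, that the gradient range of a nonzero compactly supported $C^1$ function is the closure of its interior. His more general statement leaves out the values approached at infinity. In our problem there is no condition at the boundary of the ball, and an individual slice can be a single point, so different slices have to be compared. Guerra and Tione \cite{GT} apply Morse theory to $C^1$ functions with isolated critical points. Here the critical points need not be isolated.

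The rest of this section sets up the topological tool.

\subsection{The homological index}
We use reduced singular homology with coefficients in $\Z/2$ (see \cite{Ha}). Chain complexes are augmented. Thus there is one nonzero $(-1)$-cycle; its support is empty, and it bounds in a set exactly when that set is nonempty. With this convention the Mayer--Vietoris sequence of two open sets is exact in all degrees. An open subset of $\R^d$ has $\wt H_j=0$ for $j\geq d$. When we say that a cycle bounds in a set, it is understood that the cycle is supported in that set.

Fix an open ball $U\subset\R^d$. All functions on $U$ below, including the convex ones, are Lipschitz, and so they extend continuously to $\overline U$. Sublevel sets are taken in $U$.

\begin{definition}[Index]
The index $\ind(g)$ of a function $g$ on $U$ is the largest $k$ such that
\[
\wt H_{k-1}(\{g+\psi<0\})\neq0\quad\text{for some convex function }\psi.
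\]
\end{definition}

The empty set occurs as such a sublevel set, so $\ind(g)\in\{0,1,\dots,d\}$. Since a sum of convex functions is convex,
\begin{equation}\label{monotone}
\ind(g+q)\leq\ind(g)\quad\text{whenever $q$ is convex.}
\end{equation}
One should think of $\ind(g)$ as the largest number of negative eigenvalues that the Hessian of $g$ has on $U$. The definition is a version of Gromov's $k$-convexity \cite{Gr}, applied to the epigraph of $g$.

Given a nonzero cycle $z$ in $U$ and a function $F$, we use the usual min-max value
\[
m(F)=\inf\{a\in\R: z\text{ bounds in }\{F<a\}\}.
\]
It is finite, it is monotone in $F$, and $m(F+a)=m(F)+a$ for constants $a$. Hence $m$ is continuous in the uniform norm. We also write $b(F)$ for the maximum of $F$ on the support of $z$, with $b(F)=-\infty$ if the support is empty.

The key fact is that, in the top degree, a convex function can be replaced by an affine function below it without lowering the min-max value.

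\begin{lemma}\label{minimax}
Let $k=\ind(g)$ and let $z$ be a nonzero $(k-1)$-cycle in $U$. For every convex $\psi$ there is an affine function $\ell\leq\psi$ with $m(g+\ell)=m(g+\psi)$.
\end{lemma}

The proof follows the pattern of Komiya's proof of Sion's minimax theorem \cite{Km}, with Mayer--Vietoris in place of connectedness.

\begin{proof}
Write $S(\psi)=\{g+\psi<0\}$. The sets $S(\psi)$ with $\psi$ convex include $U$. They are closed under finite intersections, because a maximum of convex functions is convex. By the definition of $k$, all of them have $\wt H_k=0$. We first prove a claim.

\emph{Let $Y=S(\chi)$, where $\chi$ is convex, and let $\psi_1,\dots,\psi_N$ be convex. If $z$ bounds in $Y\cap S(\psi')$ for every convex combination $\psi'$ of the $\psi_i$, then $z$ bounds in $Y\cap S(\psi_1)\cap\dots\cap S(\psi_N)$.}

Take $N=2$. For $s,s'\in[0,1]$ put
\[
Y_s=Y\cap S\big((1-s)\psi_1+s\psi_2\big),\qquad Y_{s,s'}=Y_s\cap Y_{s'}.
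\]
A chain bounding $z$ in $Y_s$ has compact support, so it lies in $Y_{s'}$ for all $s'$ near $s$. Hence there is a partition $0=s_0<\dots<s_M=1$ such that $z$ bounds in each $Y_{s_i,s_{i+1}}$. If $s<s'<s''$, then $Y_s\cap Y_{s''}\subset Y_{s'}\subset Y_s\cup Y_{s''}$. Therefore
\[
Y_{s,s'}\cap Y_{s',s''}=Y_{s,s''},\qquad Y_{s,s'}\cup Y_{s',s''}=Y_{s'},
\]
and the Mayer--Vietoris sequence reads
\[
0=\wt H_k(Y_{s'})\longrightarrow\wt H_{k-1}(Y_{s,s''})\longrightarrow\wt H_{k-1}(Y_{s,s'})\oplus\wt H_{k-1}(Y_{s',s''}).
\]
So if $z$ bounds in $Y_{s,s'}$ and in $Y_{s',s''}$, it bounds in $Y_{s,s''}$. Merging the intervals of the partition one at a time, we find that $z$ bounds in $Y_{0,1}$. This is the case $N=2$.

For $N>2$, let $\psi'$ be a convex combination of $\psi_1,\dots,\psi_{N-1}$. The case $N=2$ shows that $z$ bounds in $Y\cap S(\psi_N)\cap S(\psi')$. The claim now follows by induction, with $Y\cap S(\psi_N)$ in place of $Y$.

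Let $\mathcal A$ be the closed convex hull of the affine functions that support $\psi$ at points of $U$. It is compact since $\psi$ is Lipschitz, and its elements are at most $\psi$. Let $a$ be the maximum of $m(g+\ell)$ over $\ell\in\mathcal A$. Clearly $a\leq m(g+\psi)$.

Given $\e>0$, choose $\ell_1,\dots,\ell_N\in\mathcal A$ with $\max_i\ell_i\geq\psi-\e$ on $U$. The cycle $z$ bounds in $S(\ell-a-\e)$ for every $\ell\in\mathcal A$. By the claim, it bounds in
\[
\bigcap_{i}S(\ell_i-a-\e)\subset\{g+\psi<a+2\e\}.
\]
Letting $\e\to0$ gives $m(g+\psi)\leq a$.
\end{proof}

The next lemma locates a critical point. For Lipschitz $F$, let $\partial F(v)$ be the Clarke subdifferential \cite{Cl}, that is, the convex hull of all limits of gradients of $F$ at points tending to $v$. We call $v$ a critical point if $0\in\partial F(v)$. For $C^1$ functions this means $\nabla F(v)=0$, and only this case is needed for Theorems \ref{flatthm} and \ref{curvedthm}.

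\begin{lemma}\label{critical}
Let $z$ be a nonzero cycle in $U$, let $q$ be a positive definite quadratic form, and let $v_0\in\overline U$. Suppose that $F$ and $F^+=F+q(\cdot-v_0)$ have the same min-max value $m$. Then $F(v_0)=m$. If moreover $v_0\in U$ and $b(F)<m$, then $v_0$ is a critical point of $F$.
\end{lemma}

\begin{proof}
For every $\e>0$ the cycle $z$ bounds in $W_\e=\{F^+<m+\e\}$. For $\rho>0$, put $\mu(\rho)=\min_{|w|\geq\rho}q(w)>0$. Then
\begin{equation}\label{far}
F(v)<m+\e-\mu(\rho)\quad\text{if $v\in W_\e$ and $|v-v_0|\geq\rho$.}
\end{equation}

Suppose $F(v_0)\neq m$. Choose $\rho,\gamma>0$ so that $|F-m|>\gamma$ within distance $\rho$ of $v_0$. If $\e<\gamma$, then $F<m-\gamma$ at the points of $W_\e$ within distance $\rho$ of $v_0$. Together with \eqref{far}, this gives $W_\e\subset\{F<m-\gamma'\}$ for some $\gamma'>0$ when $\e$ is small. This contradicts $m(F)=m$.

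Now let $v_0\in U$ and $b(F)<m$, and suppose $v_0$ is not critical. Separating $0$ from $\partial F(v_0)$, we find a unit vector $e$ and $\kappa,\rho>0$ such that $B(v_0,3\rho)\subset U$ and
\[
F(v+se)\leq F(v)-\kappa s\quad\text{for } |v-v_0|\leq2\rho,\ 0\leq s\leq\rho.
\]
Let $\chi:U\to[0,\rho]$ be continuous, equal to $\rho$ on $B(v_0,\rho)$ and equal to $0$ outside $B(v_0,2\rho)$. The maps $T_\tau(v)=v+\tau\chi(v)e$, $0\leq\tau\leq1$, send $U$ into itself and do not increase $F$. The map $T_1$ lowers $F$ by at least $\kappa\rho$ on $B(v_0,\rho)$.

By \eqref{far}, if $\e$ is small then $T_1(W_\e)\subset\{F<m-\gamma\}$ for some $\gamma>0$. We may assume $b(F)<m-\gamma$. Then $T_1z$ bounds in $\{F<m-\gamma\}$, and the homotopy $T_\tau$ shows that $z$ is homologous to $T_1z$ in this set. Again this contradicts $m(F)=m$.
\end{proof}

We can now describe the idea of the proof. A point $(x,t)$ lies in the Kakeya set of $c=\nabla u$ when the function
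\[
u(v)+t|v|^2/2-x\cdot v
\]
has a critical point. Suppose first that $u$ is $C^2$. The number of negative eigenvalues of $D^2u(v)+tI$ decreases with $t$, so it jumps at no more than $d$ values of $t$. At all other values the inverse function theorem applies.

When $u$ is only $C^1$ there is no Hessian, and the signed volumes $\int\det(Dc+tI)$ used in \cite{FG} are not defined. However, $\ind(u+t|v|^2/2)$ is defined, and by \eqref{monotone} it also jumps at most $d$ times. What remains is to find a substitute for the inverse function theorem away from the jumps. The danger is that a min-max critical point slides to the boundary of the ball under an arbitrarily small change of $x$. We use Lemma \ref{minimax} to show that this does not happen.

Section \ref{flatsec} contains this substitute and the proof of Theorem \ref{flatthm}. Section \ref{curvedsec} contains the proof of Theorem \ref{curvedthm}. Section \ref{othersec} treats direction maps with jumps, and normal congruences.

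\medskip
\noindent\textbf{Notation.} We write $B(v,\rho)$ for the closed ball with center $v$ and radius $\rho$. For symmetric matrices, $A\leq A'$ means that $A'-A$ is positive semidefinite.

\section{Curl-free Kakeya maps}\label{flatsec}

Let $Q$ be a positive definite matrix and $q(v)=\frac12\langle Qv,v\rangle$. We will use the following elementary fact twice. If $h-q$ is convex and $h$ attains its minimum over $\overline U$ at $v_0$, then
\begin{equation}\label{growth}
h(v)\geq h(v_0)+q(v-v_0)\quad\text{for all } v\in\overline U.
\end{equation}
Indeed, for $0<s<1$ we have
\[
h(v_0)\leq h((1-s)v_0+sv)\leq(1-s)h(v_0)+sh(v)-s(1-s)q(v-v_0).
\]
Subtracting $h(v_0)$, dividing by $s$ and letting $s\to0$ gives \eqref{growth}.

\begin{prop}\label{openprop}
Let $g$ be Lipschitz on $U$, and suppose $\ind(g+q)=\ind(g)$. Then there are $v_*\in U$, $p_*\in\partial g(v_*)$ and a nonzero cycle $z$ in $U$ with the following property. For every $\theta\in(0,\frac12)$ and $r>0$ there is $\e>0$ such that, if $\psi\in C^2(U)$ satisfies
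\begin{equation}\label{test}
\theta Q\leq D^2\psi\leq(1-\theta)Q\ \text{ on } U,\qquad|p_*+\nabla\psi(v_*)|<\e,
\end{equation}
then $g+\psi$ has a critical point $v\in U$ with $|v-v_*|<r$. The value of $g+\psi$ at this point is $m(g+\psi)$.
\end{prop}

\begin{proof}
Let $k=\ind(g)=\ind(g+q)$. There are a convex function $\psi_0$ and a $(k-1)$-cycle $z$ in $\{g+q+\psi_0<0\}$ which does not bound in that set. All min-max values below refer to this $z$. Since $k=\ind(g)$, Lemma \ref{minimax} applies to $g$ and $z$.

We first find $v_*$. Take a closed ball $D\subset U$ containing the support of $z$, and let $M=\max_D(g+q+\psi_0)$. Put
\[
\Psi=q+\psi_0+\Lambda\,\dist(\cdot,D),
\]
with $\Lambda>0$ so large that $g+\Psi>M$ on $\partial U$. Let $m_*=m(g+\Psi)$. Then
\begin{equation}\label{gap}
b(g+\Psi)<0\leq m_*\leq M.
\end{equation}
The middle inequality holds because $\{g+\Psi<0\}\subset\{g+q+\psi_0<0\}$. The last one holds because $z$ bounds in $D$.

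Lemma \ref{minimax} gives an affine function $\ell\leq\Psi$ with $m(g+\ell)=m_*$. The minimum of $\Psi-\ell$ over $\overline U$ is zero, since otherwise $m(g+\ell)<m(g+\Psi)$. Let it be attained at $v_*\in\overline U$. By \eqref{growth},
\begin{equation}\label{sandwich}
\ell+q(\cdot-v_*)\leq\Psi.
\end{equation}
Hence $g+\ell$ and $g+\ell+q(\cdot-v_*)$ both have min-max value $m_*$. Lemma \ref{critical} gives
\[
(g+\Psi)(v_*)=(g+\ell)(v_*)=m_*\leq M,
\]
so $v_*\notin\partial U$. By \eqref{gap} we have $b(g+\ell)<m_*$, and the same lemma shows that $v_*$ is a critical point of $g+\ell$. Thus $p_*=-\nabla\ell$ belongs to $\partial g(v_*)$.

Next let $\psi$ satisfy \eqref{test}. Adding a constant, we may assume $\psi(v_*)=\ell(v_*)$. Put $\de=\e\,\mathrm{diam}(U)$. Taylor's formula and \eqref{sandwich} give
\begin{equation}\label{twosided}
\ell-\de\ \leq\ \psi\ \leq\ \ell+(1-\theta)q(\cdot-v_*)+\de\ \leq\ \Psi-\theta q(\cdot-v_*)+\de.
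\end{equation}
Let $m'=m(g+\psi)$. By \eqref{gap} and \eqref{twosided}, if $\e$ is small then
\begin{equation}\label{gap2}
b(g+\psi)\leq b(g+\Psi)+\de<m_*-\de\leq m'.
\end{equation}

Apply Lemma \ref{minimax} again, now to $\psi$. We obtain an affine function $\ell'\leq\psi$ with $m(g+\ell')=m'$. As before, there is $v'\in\overline U$ with $\psi(v')=\ell'(v')$ and
\begin{equation}\label{sandwich2}
\ell'+\theta q(\cdot-v')\leq\psi.
\end{equation}
We show that $v'$ is close to $v_*$. For every $v$ we have $q(v-v_*)+q(v-v')\geq\frac12q(v'-v_*)$. So \eqref{twosided} and \eqref{sandwich2} yield
\[
g+\ell'\leq g+\Psi+\de-\tfrac\theta2\,q(v'-v_*)\quad\text{on } U.
\]
Taking min-max values and using \eqref{gap2},
\[
m_*-\de\leq m'\leq m_*+\de-\tfrac\theta2\,q(v'-v_*).
\]
Therefore $q(v'-v_*)\leq4\de/\theta$. For $\e$ small, depending on $\theta$ and $r$ but not on $\psi$, this forces $v'\in U$ and $|v'-v_*|<r$.

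Since $\psi-\ell'$ has an interior minimum at $v'$, we have $\nabla\psi(v')=\nabla\ell'$. By \eqref{sandwich2}, the functions $g+\ell'$ and $g+\ell'+\theta q(\cdot-v')$ both have min-max value $m'$. By \eqref{gap2}, $b(g+\ell')<m'$. Lemma \ref{critical} now gives
\[
(g+\psi)(v')=m',\qquad 0\in\partial g(v')+\nabla\ell'=\partial(g+\psi)(v'). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatthm}]
Write $c=\nabla u$. The function $u$ is Lipschitz on $U$. By \eqref{monotone}, the function
\[
N(t)=\ind(u+t|v|^2/2),\qquad t\in\R,
\]
is nonincreasing, and its values lie in $\{0,\dots,d\}$. So it is locally constant outside a set $E$ of at most $d$ points.

Fix $t\notin E$, and choose $\eta>0$ with $N(t-\eta)=N(t+\eta)$. Proposition \ref{openprop} applies to
\[
g=u+(t-\eta)|v|^2/2,\qquad Q=2\eta I,
\]
and it gives a point $v_*\in U$, with $p_*=c(v_*)+(t-\eta)v_*$. Take $\theta=\frac14$ and any $r>0$. For $(x,t')\in\R^d\times\R$, consider
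\[
\psi(v)=(t'-t+\eta)|v|^2/2-x\cdot v.
\]
The Hessian bounds in \eqref{test} hold when $|t'-t|\leq\eta/2$. Also,
\[
p_*+\nabla\psi(v_*)=c(v_*)+t'v_*-x.
\]
Thus \eqref{test} holds for all $(x,t')$ in a neighborhood of $\phi(v_*,t)$. For each such point, $g+\psi$ has a critical point $v$ with $|v-v_*|<r$. This says that $c(v)+t'v=x$, that is, $\phi(v,t')=(x,t')$. As $r$ is arbitrary, $\phi$ is open at $(v_*,t)$. In particular $K_t$ has nonempty interior.

Since $U$ is arbitrary, the points at which $\phi$ is open are dense in $B^d(0,1)\times(0,1)$. Their images are interior points of $K$, and they are dense in $K$ by continuity. As $K$ is compact, it is the closure of its interior.
\end{proof}

\section{Curved Kakeya maps}\label{curvedsec}

Proposition \ref{openprop} allows the Hessian of $\psi$ to vary from point to point. This lets us freeze the Hessian of the phase along a single curve.

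\begin{proof}[Proof of Theorem \ref{curvedthm}]
Replacing $t$ by $-t$ if necessary, we assume that $L(\partial_v^2\Phi)$ is negative definite. By \eqref{curve}, $c$ is continuous. Write $c=\nabla u$. Let $t_1<\dots<t_{d+1}$ be any points of $I$. It suffices to show that $\phi$ is open at $(v_*,t_j)$ for some $j$ and some $v_*\in B$.

Fix $v_0\in B$. By the implicit function theorem, $t\mapsto X(v_0,t)$ is smooth. The matrix
\[
A(t)=-\partial_v^2\Phi(X(v_0,t),t;v_0)
\]
has positive definite derivative. Choose points $s_0<t_1<s_1<\dots<t_{d+1}<s_{d+1}$ in $I$, and put $A_j=A(s_j)$ and $Q_j=A_j-A_{j-1}$. Each $Q_j$ is positive definite, and for some $\theta\in(0,\frac12)$,
\[
2\theta Q_j\leq A(t_j)-A_{j-1}\leq(1-2\theta)Q_j,\qquad j=1,\dots,d+1.
\]
By continuity, there are an open ball $U\ni v_0$ with $\overline U\subset B$, and open sets $O_j\supset\phi(U\times\{t_j\})$, such that $\Phi$ is defined on $O_j\times U$ and
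\begin{equation}\label{hess}
\theta Q_j\leq-\partial_v^2\Phi(x,t;v)-A_{j-1}\leq(1-\theta)Q_j\quad\text{for }(x,t)\in O_j,\ v\in U.
\end{equation}

Let $g_j=u+\frac12\langle A_jv,v\rangle$ on $U$, for $j=0,\dots,d+1$. By \eqref{monotone}, the $d+2$ numbers $\ind(g_j)$ form a nonincreasing sequence in $\{0,\dots,d\}$. Hence $\ind(g_j)=\ind(g_{j-1})$ for some $j\geq1$. Apply Proposition \ref{openprop} with $g=g_{j-1}$ and $Q=Q_j$, and let $v_*$ be the point it provides. For $(x,t)\in O_j$, put
\[
\psi(v)=-\Phi(x,t;v)-\tfrac12\langle A_{j-1}v,v\rangle.
\]
The Hessian bounds in \eqref{test} are \eqref{hess}. Moreover,
\[
p_*+\nabla\psi(v_*)=c(v_*)-\partial_v\Phi(x,t;v_*),
\]
and this vanishes at $(x,t)=\phi(v_*,t_j)$ by \eqref{curve}. So for any $r>0$ and all $(x,t)$ sufficiently close to $\phi(v_*,t_j)$, there is $v\in U$ with $|v-v_*|<r$ and
\begin{equation}\label{solution}
\partial_v\Phi(x,t;v)=c(v),\qquad u(v)-\Phi(x,t;v)=m\big(u-\Phi(x,t;\cdot)\big).
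\end{equation}

It remains to check that $x=X(v,t)$. Since $\partial_x\partial_v\Phi$ is invertible, there is a fixed neighborhood of $X(v_*,t_j)$ on which $\partial_v\Phi(\cdot,t;v)$ is injective for all $(v,t)$ near $(v_*,t_j)$. If $r$ is small and $(x,t)$ is close to $\phi(v_*,t_j)$, then $x$ and $X(v,t)$ both lie in this neighborhood. They are equal by \eqref{curve} and \eqref{solution}. Hence $\phi$ is open at $(v_*,t_j)$.

Applying this to every smaller ball in $B$, we see that $\phi$ is open at a dense set of points. This gives the last assertion.
\end{proof}

We now recall two known examples in $\R^3$. Both extend to higher dimensions: add $\frac t2|v''|^2+x''\cdot v''$ to the phase, where $v''$ and $x''$ are the new variables, and set the new components of $c$ equal to zero.

The first is due to Bourgain \cite{Bo}. Let
\[
\Phi=x\cdot v+tv_1v_2+\tfrac12t^2v_1^2,\qquad c(v)=(0,-v_2).
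\]
Here $c$ is curl-free, and $L(\partial_v^2\Phi)$ is invertible but indefinite. Solving \eqref{curve} gives $X(v,t)=-(tv_1+v_2)(t,1)$. So $\im(\phi)$ lies in the surface $x_1=tx_2$.

The second is of the type discussed in \cite{GHI}, following work of Wisewell and of Bourgain and Guth. For $|t|<1$, let
\[
\Phi=x\cdot v+\tfrac12\big(tv_1^2+2t^2v_1v_2+(t+t^3)v_2^2\big),\qquad c(v)=(-v_2,0).
\]
Here $L(\partial_v^2\Phi)$ has positive diagonal entries and determinant $1-t^2$, so the phase is definite. But $c$ has nonzero curl, and $X(v,t)=-(tv_1+(1+t^2)v_2)(1,t)$. So $\im(\phi)$ lies in the surface $x_2=tx_1$.

\section{Further results on curl-free families}\label{othersec}

We end with two variants. In the first the direction map may be discontinuous. In the second the segments are parametrized by a sphere of directions or by a hypersurface.

\subsection{Direction maps with jumps}
Continuity cannot simply be dropped from Theorem \ref{flatthm}. Let $f:[-1,1]\to\R$ be a bounded Borel function whose planar Kakeya set is null (see for instance \cite{ON}). Then $c(v)=(f(v_1),0,\dots,0)$ is almost everywhere the gradient of a Lipschitz function, and its Kakeya set is null. The conclusion is restored if every jump is filled in with parallel segments.

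\begin{prop}
Let $u$ be Lipschitz on the open unit ball of $\R^d$. Then the set
\[
\{(p+tv,t): |v|<1,\ p\in\partial u(v),\ 0\leq t\leq1\}
\]
has nonempty interior, and so do all but at most $n-1$ of its horizontal slices.
\end{prop}

\begin{proof}
Proposition \ref{openprop} was proved for Lipschitz functions, so we can repeat the proof of Theorem \ref{flatthm} with $U$ the open unit ball. For $t\notin E$ we now have $p_*=p+(t-\eta)v_*$ for some $p\in\partial u(v_*)$. Then \eqref{test} holds for all $(x,t')$ near $(p+tv_*,t)$. A critical point $v$ of $g+\psi$ satisfies $x-t'v\in\partial u(v)$, as required.
\end{proof}

\subsection{Normal congruences}
For a continuous map $c:S^{n-1}\to\R^n$, let
\[
K_c=\{c(v)+sv: v\in S^{n-1},\ 0\leq s\leq1\},
\]
as in Section 4.2 of \cite{FG}. The lines form a \emph{normal congruence} if the $1$-form $\langle c(v),dv\rangle$ on the sphere is closed in the sense of distributions. For smooth $c$, this is the classical condition that the lines be normal to a wave front. It places no restriction on the component $\langle c(v),v\rangle$, which slides each segment along its line.

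\begin{prop}
If $c$ is continuous and its lines form a normal congruence, then $K_c$ is the closure of its interior.
\end{prop}

\begin{proof}
Fix a direction, which we rotate to the north pole $e_n$, and fix $s\in(0,1)$. Write the nearby directions as $v(w)=(w,\sqrt{1-|w|^2})$, and put
\[
\Phi(x,t;w)=\langle(x,t),v(w)\rangle=x\cdot w+t\sqrt{1-|w|^2}.
\]
This phase is definite, because $\sqrt{1-|w|^2}$ has negative definite Hessian. The line through $c(v(w))$ in direction $v(w)$ is given by
\[
\partial_w\Phi=\langle c(v(w)),\partial_wv\rangle,
\]
and the right side is curl-free by hypothesis.

If $w$ is near $0$ and $t$ is near the height of $c(e_n)+se_n$, then the point of this line at height $t$ lies in $K_c$, by continuity of $c$. Theorem \ref{curvedthm} shows that $c(e_n)+se_n$ is a limit of interior points of $K_c$. Points of this form are dense in the compact set $K_c$.
\end{proof}

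Finally we parametrize the segments by their base points. A $C^1$ hypersurface has no principal curvatures, and its parallel hypersurfaces can be very irregular. They still sweep out an open set.

\begin{prop}
Let $\Sigma\subset\R^n$ be a $C^1$ hypersurface with a continuous unit normal $\nu$. For any $\alpha<\beta$, the set $\{p+t\nu(p):p\in\Sigma,\ \alpha<t<\beta\}$ has nonempty interior.
\end{prop}

\begin{proof}
Shrinking the interval and reversing $\nu$ if necessary, we assume $\alpha>0$. After a rigid motion, a piece of $\Sigma$ is the graph of a $C^1$ function $u$ on a ball, and $\nu$ points upward. For $|v-x|<t$, let
\[
\Phi(x,t;v)=-\sqrt{t^2-|v-x|^2}.
\]
The curves of this phase are those on which $(v-x)/t$ is constant. Along each of them, $\partial_v^2\Phi$ equals $1/t$ times a fixed positive definite matrix. Also $\partial_x\partial_v\Phi=-\partial_v^2\Phi$ is invertible. So $\Phi$ is definite. The map
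\[
X(v,t)=v-\frac{t\,\nabla u(v)}{\sqrt{1+|\nabla u(v)|^2}}
\]
solves \eqref{curve} with $c=\nabla u$.

The proof of Theorem \ref{curvedthm} gives a ball $U$, a cycle $z$ in $U$, and a nonempty open set $O\subset\R^d\times(\alpha,\beta)$ such that \eqref{solution} has a solution $v\in U$ for every $(x,t)\in O$. Write $h(x,t)=m(u-\Phi(x,t;\cdot))$. The two equations in \eqref{solution} say exactly that
\[
(x,h(x,t))=p+t\nu(p),\qquad p=(v,u(v)).
\]
The function $h$ is continuous. It is strictly increasing in $t$, because $-\partial_t\Phi\geq1$. By the intermediate value theorem, the set $\{(x,h(x,t)):(x,t)\in O\}$ is open.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{$L^p$-estimates for oscillatory integrals in several variables}, Geom. Funct. Anal. 1 (1991), 321--374.

\bibitem{Cl} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.

\bibitem{Da} R. O. Davies, \emph{Some remarks on the Kakeya problem}, Proc. Cambridge Philos. Soc. 69 (1971), 417--421.

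\bibitem{FG} Y. Fu and S. Gan, \emph{On Kakeya maps with regularity assumptions}, arXiv:2009.09108.

\bibitem{Gr} M. Gromov, \emph{Sign and geometric meaning of curvature}, Rend. Sem. Mat. Fis. Milano 61 (1991), 9--123.

\bibitem{GT} A. Guerra and R. Tione, \emph{Constancy of the index for gradient mappings}, arXiv:2506.03906.

\bibitem{GHI} L. Guth, J. Hickman and M. Iliopoulou, \emph{Sharp estimates for oscillatory integral operators via polynomial partitioning}, Acta Math. 223 (2019), 251--376.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hu} T. Hu, \emph{Regular closed gradient ranges and asymptotic gradient values}, arXiv:2609.05951.

\bibitem{JJKM} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, T. Keleti and A. M\'ath\'e, \emph{Continuously parametrized Besicovitch sets in $\R^n$}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 411--421.

\bibitem{KK} J. Kol\'a\v r and J. Kristensen, \emph{Gradient ranges of bumps on the plane}, Proc. Amer. Math. Soc. 133 (2005), 1699--1706.

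\bibitem{Km} H. Komiya, \emph{Elementary proof for Sion's minimax theorem}, Kodai Math. J. 11 (1988), 5--7.

\bibitem{Ko} M. V. Korobkov, \emph{Properties of the $C^1$-smooth functions with nowhere dense gradient range}, Siberian Math. J. 48 (2007), 1019--1028.

\bibitem{MP} B. Murphy and J. Pakianathan, \emph{Kakeya configurations in Lie groups and homogeneous spaces}, arXiv:1303.0895.

\bibitem{ON} T. C. O'Neil, \emph{A note on the parameterisation of Besicovitch sets}, arXiv:0901.3456.

\bibitem{WZ} H. Wang and J. Zahl, \emph{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\bibitem{Wa} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.

\end{thebibliography}

\end{document}
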